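\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\jet}{\mathrm{j}}

\title{The optimal asymptotic variance of\\ grey-scale surface area estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how precisely the surface area of a smooth compact set in $\R^d$ can be estimated from one grey-scale image with pixel size $a$. The known local estimators have variance of order $a^{d-1}$ on a randomly positioned lattice, even without noise. We construct an estimator with mean squared error of order $a^{d+1}$ on a fixed lattice, when every pixel carries Gaussian noise. It is asymptotically normal, and for a radial point spread function its asymptotic variance is an explicit multiple of the Willmore energy of the boundary. No estimator has a smaller variance in the local minimax sense. The set need not be convex, the point spread function need not be radial, and the results extend to the intrinsic volumes $V_1,\dots,V_{d-1}$. We also identify the smoothness required, and give upper and lower bounds on the error for rougher boundaries and for vanishing noise.
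\end{abstract}

\section{Introduction}
A microscope or scanner records a blurred and noisy version of an object at the points of a lattice. From this record one wants geometric quantities such as the surface area, together with a statement about their precision.

Counting local pixel configurations in a black-and-white image generally gives a biased surface area at every resolution \cite{svane0,ziegel}. Svane \cite{svane1} showed that the bias vanishes asymptotically if one sums a suitable function of the grey-values instead, and she studied the variance of these estimators in \cite{svane2}. When the blur and the pixel size are both of order $a$ and the lattice is in isotropic random position, the variance is $O(a^{d-1})$. For smooth convex sets with positive curvature she obtained an explicit formula with an oscillating term. Her open questions concern larger classes of sets, lattices of fixed orientation, non-radial blur, the integrated mean curvature, and the choice of an estimator with small variance.

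Behind the last question lies a more basic one: how small can the error of \emph{any} estimator be? The order $a^{d-1}$ is much larger than the order $a^{d+1}$ of the variance of volume estimation by point counting. It has not been clear whether this gap is a property of surface area or of the algorithms.

We show that it is a property of the algorithms. For smooth sets on a fixed lattice, with pixel noise of fixed size, the optimal mean squared error is of order $a^{d+1}$, and we find the optimal constant. One estimator attains this constant for all sets simultaneously and yields asymptotically exact confidence intervals. It applies in the generality asked for in \cite{svane2}, but it is not one of the local estimators studied there.

Section \ref{setup} introduces the model, recalls earlier work and describes the results. Section \ref{prereq} collects the tools. The estimator is constructed and its error is bounded in Section \ref{upper}. Lower bounds on the rate are proved in Section \ref{ball}, and the optimal variance is found in Section \ref{variance}. Section \ref{discussion} lists what remains open.

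\section{Set-up and main results}\label{setup}
\subsection{Grey-scale images}
Let $d\geq 2$ and $m=d-1$. Fix a lattice $\La\subseteq\R^d$ with cell volume $c_\La$ and dual lattice $\La^*$. The blur is described by a point spread function (PSF) $\rho$, which always satisfies the following condition.

\begin{cond}\label{psf}
$\rho$ is a non-negative Schwartz function with integral $1$, and for every $w\in\R^d$ there is a $z\in\La$ with $\rho(z-w)>0$.
\end{cond}

The last requirement says that every point is seen by some pixel. All Gaussians are allowed. One of our lower bounds uses an extra assumption.

\begin{cond}\label{narrow}
There is a non-empty open set $U$ such that $\rho(w)>0$, $\nabla\rho(w)\neq0$ and $\rho(w+z)=0$ for all $w\in U$ and $z\in\La\setminus\{0\}$.
\end{cond}

For $\La=\mathbb Z^d$, both conditions hold for a standard smooth bump that is positive exactly on $(-2/3,2/3)^d$.

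Put $\rho_a=a^{-d}\rho(\cdot/a)$ and $\theta^X=\mathbf 1_X*\rho_a$. Let $B(\Lambda)$ be the centred ball of radius $\Lambda$. The image of a compact set $X\subseteq B(\Lambda)$ is
\begin{equation}\label{model}
Y_z=\theta^X(z)+\sigma\zeta_z,\qquad z\in Z_a:=a\La\cap B(\Lambda+2),
\end{equation}
where the $\zeta_z$ are independent standard normal variables and $0\leq\sigma\leq\Lambda$. Any fixed ratio between blur and pixel size can be absorbed into $\La$. The case $\sigma=0$ is the model of \cite{svane2} with lattice scale equal to blur scale. We write
\[
\eps=\sigma a^{(d+1)/2}.
\]
For a unit vector $u$, define
\[
\rho_u(t)=\int_{u^\perp}\rho(tu+w)\,dw,\qquad I(u)=c_\La^{-1}\int_\R\rho_u(t)^2\,dt .
\]
The function $I$ is continuous and positive. If $\rho$ is radial, then $I$ is constant and $-\rho_u$ is the derivative of the grey-value profile $\theta^H$ of a halfspace.

\subsection{Sets and estimators}
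Throughout, $k>2$ is a real number. If $l$ is the largest integer below $k$, then $C^k$ means that the derivatives of order $l$ are H\"older continuous with exponent $k-l$. Let $d_X$ be the signed distance to $\partial X$, negative inside $X$. Let $\X=\X_{k,\Lambda}$ be the class of non-empty compact sets $X\subseteq B(\Lambda)$ that equal the closure of their interior and satisfy
\[
\|d_X\|_{C^k(\{|d_X|<1/\Lambda\})}\leq\Lambda .
\]
Every compact $d$-dimensional manifold in $\R^d$ with $C^k$ boundary belongs to $\X$ when $\Lambda$ is large.

Let $n$ be the outward normal and $s_i$ the $i$th elementary symmetric polynomial in the principal curvatures. We estimate
\[
W_i(X)=\int_{\partial X}s_i\,d\Ha^m,\qquad 0\leq i\leq d-2 .
\]
Here $W_0$ is the surface area, $W_1$ is the integrated mean curvature, and $W_i$ is a constant multiple of the intrinsic volume $V_{d-1-i}$. An estimator is any measurable function $\check W$ of $Y$. It may depend on $a,\sigma,\rho,\La,k$ and $\Lambda$. The minimax error is
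\[
\mathcal R_i(a,\sigma)=\inf_{\check W}\sup_{X\in\X}\Big(\E\big(\check W-W_i(X)\big)^2\Big)^{1/2}.
\]

\subsection{Known results}
The variance of lattice point counts has been studied since Kendall \cite{kendall}. For volume estimation it is $O(a^{d+1})$ whenever the spherical averages of the Fourier transform of $\mathbf 1_X$ have optimal decay. This decay holds for convex sets and $C^{3/2}$ sets \cite{bhi}, and the sharp H\"older threshold was recently found in \cite{imm}. See \cite{janacek} for sets of finite perimeter. The $O(a^{d-1})$ bound of \cite{svane2} uses the same Fourier approach. These results concern particular algorithms, and the randomness comes from the position of the lattice.

Boundaries and their functionals have been studied statistically in models without blur, see \cite{kt,kim,cuevas,arias}. The quantity $\int\rho_u^2$ appears in the Cram\'er--Rao bound for the position of a single blurred edge \cite{kakarala}. We know of no earlier efficient estimator, or matching bounds, for the surface area in the model \eqref{model}.

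Our rates are modelled on those of Bickel and Ritov \cite{bickel} for integrated squared derivatives of a density, extended to other integral functionals in \cite{birge}. We borrow several devices from that literature:
\begin{itemize}
\item splitting a Gaussian observation into independent copies and fitting a preliminary estimate by simultaneous tests \cite{nemirovski};
\item estimating Taylor polynomials by products of independent estimates \cite{nemirovski,koltchinskii};
\item twicing kernels \cite{newey};
\item lower bounds based on random signs \cite{bickel,ingster}.
\end{itemize}
In those problems the unknown function is observed directly. Here the data depend non-linearly on the boundary, and they depend on its position relative to the lattice.

\subsection{Description of main results}
Define
\begin{equation}\label{Sigma}
\Sigma_i(X)^2=(i+1)^2\int_{\partial X}\frac{s_{i+1}^2}{I(n)}\,d\Ha^m .
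\end{equation}
Fix $\sigma>0$ and suppose that
\begin{equation}\label{threshold}
k>\max\Big\{\frac{d+7}{4},\frac{d+1}{2}\Big\}.
\end{equation}
Theorem \ref{efficient} gives an estimator $\hat W_i$ such that, uniformly on $\X$,
\[
a^{-d-1}\,\E\big(\hat W_i-W_i(X)\big)^2\to\sigma^2\Sigma_i(X)^2,\qquad
\frac{\hat W_i-W_i(X)}{\sigma a^{(d+1)/2}\Sigma_i(X)}\Rightarrow N(0,1).
\]
Theorem \ref{infobound} shows that no estimator does better throughout a neighbourhood of a given set. For the surface area and a radial PSF, the optimal variance is thus asymptotic to
\begin{equation}\label{willmore}
\frac{c_\La\,\sigma^2a^{d+1}}{\int_\R(\theta^H)'(t)^2\,dt}\int_{\partial X}s_1^2\,d\Ha^m .
\end{equation}
The last integral is the Willmore energy, up to normalisation. There is no lattice sum and no oscillating term.

Theorems \ref{rate} and \ref{lower} cover every $k>2$ and every $\sigma\in[0,\Lambda]$. They show that
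\begin{equation}\label{minimax}
\mathcal R_0(a,\sigma)\leq C\Big(\eps+\eps^{\frac{8(k-1)}{4k+d-1}}+a^k\Big).
\end{equation}
For large $\Lambda$ the reverse inequality holds, with another constant, for every PSF whenever the first two terms add up to at least $a^k$. Under Condition \ref{narrow} it holds for all $\sigma$. In particular, without noise there is an algorithm with deterministic error $O(a^k)$.

It follows that the number $(d+7)/4$ in \eqref{threshold} cannot be lowered for any PSF, and that $(d+1)/2$ cannot be lowered under Condition \ref{narrow}. For $d=3$ and fixed $\sigma>0$, the optimal error has order $a^{8(k-1)/(2k+1)}$ when $2<k<5/2$ and order $a^2$ when $k\geq5/2$.

The order $a^{d+1}$ has a simple explanation. Each of about $a^{-m}$ boundary pixels locates the boundary to within $\sigma a$. To first order, a normal displacement $u$ changes the area by $\int s_1u$, so these errors are averaged and not differentiated. The difficulty is to remove the bias due to the lattice and to the non-linear terms without increasing the variance.

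\section{Prerequisites}\label{prereq}
\subsection{General assumptions and notation}
Unless stated otherwise, $C,c>0$ depend only on $d,k,\Lambda,\rho,\La$, and $a$ is small in terms of these data. We fix $i$, write $W=W_i$, and fix an integer
\[
K\geq\max\{8k,\;k^2/(k-2)\}.
\]
For $w\in\R^{Z_a}$, $|w|$ is the Euclidean norm. By Condition \ref{psf} and compactness of $\R^d/\La$, there is a $C_1$ such that
\begin{equation}\label{seen}
\text{every $w\in\R^d$ has a $z\in\La$ with $|z-w|\leq C_1$ and $\rho(z-w)\geq c$.}
\end{equation}

Give $\X$ the metric $\|d_X-d_{X'}\|_\infty$. By the Arzel\`a--Ascoli theorem, $\X$ is compact, and convergence in $\X$ implies $C^2$ convergence of the boundaries. Thus $W$ and $\Sigma_i$ are continuous on $\X$. A closed $C^2$ hypersurface has a point where all principal curvatures are positive, so $\Sigma_i\geq c$ on $\X$.

A \emph{reference surface} is the $C^\infty$ boundary $M$ of a compact set, with outward normal $\nu$, together with an $r\in(0,1/2)$ such that $\Psi(x,t)=x+t\nu(x)$ embeds $M\times[-r,r]$ in $B(\Lambda+1)$. Let $J$ be the Jacobian of $\Psi$, and let $dx$ denote surface measure on $M$. For $|\psi|<r$, let $X_\psi$ be the set bounded by $\{\Psi(x,\psi(x)):x\in M\}$, and write $\theta^\psi=\theta^{X_\psi}$ and $W(\psi)=W(X_\psi)$. On $\partial X_\psi$ we have
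\begin{equation}\label{area}
\langle\nu,n\rangle\,d\Ha^m=J(x,\psi(x))\,dx .
\end{equation}

The zero set of a slight mollification of $d_X$ is a reference surface. By the implicit function theorem, all sets in a neighbourhood of $X$ in $\X$ are graphs over it, with bounded $C^k$ norm. By compactness we can therefore choose $\delta_0>0$ and assign to each $X_0\in\X$ a surface $M(X_0)$ from a finite family, with the following property: every $X\in\X$ within distance $\delta_0$ of $X_0$ equals $X_\psi$ for a function on $M(X_0)$ with
\[
\|\psi\|_\infty\leq r/2,\qquad \|\psi\|_{C^k}\leq C .
\]
We call functions with these bounds \emph{admissible}. The lemmas below also hold on any other fixed reference surface, with constants depending on it and on the bound for $\psi$.

Let $\jet^q\psi(x)$ collect the derivatives of $\psi$ of order at most $q$. Then $W(\psi)$ is the integral over $M$ of a smooth function of $(x,\jet^2\psi(x))$. Hence $W$ is a smooth functional on $\{\psi\in C^2(M):|\psi|<r\}$, and its derivatives $W^{(j)}(\psi)$ are symmetric multilinear forms. By Reilly's formula \cite{reilly}, a smooth deformation with outward normal velocity $v$ changes $\int s_i\,d\Ha^m$ at the rate $(i+1)\int s_{i+1}v\,d\Ha^m$. By \eqref{area} and density of smooth functions in $C^2$,
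\begin{equation}\label{first}
W'(\psi)[\varphi]=\int_M\EL(\psi)\varphi\,dx,\qquad \EL(\psi)=(i+1)s_{i+1}J(x,\psi(x)).
\end{equation}
Here $\EL(\psi)(x)$ is a smooth function of $(x,\jet^2\psi(x))$. For $i=0$ it is affine in the second derivatives.

We use the Efron--Stein inequality \cite[Thm.~3.1]{blm}: for independent $\xi_1,\dots,\xi_j$ and square integrable $F=F(\xi_1,\dots,\xi_j)$,
\[
\Var F\leq\sum_{l}\E\Var\big(F\mid \xi_{l'},\ l'\neq l\big).
\]

\begin{lem}\label{smooth}
For small $h>0$ there are linear operators $P_h:L^2(M)\to C^\infty(M)$ with the following properties.
\begin{enumerate}
\item[(i)] $P_h$ is uniformly bounded on $L^2$, $L^\infty$, $C^2$ and $C^k$.
\item[(ii)] For $q\leq2$, we have $|\jet^qP_h\varphi(x)|\leq Ch^{-q}\min\{\|\varphi\|_\infty,\,h^{-m/2}\|\varphi\|_2\}$.
\item[(iii)] $P_h^*$ is uniformly bounded on $L^\infty$, and $P_h^*g\to g$ uniformly for continuous $g$.
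\item[(iv)] $\big|\int_Mg\,(P_h\varphi-\varphi)\,dx\big|\leq Ch^{2k-2}\|g\|_{C^{k-2}}\|\varphi\|_{C^k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an even $\kappa\in C_c^\infty(\R^m)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil k\rceil$. Put $\kappa_h=h^{-m}\kappa(\cdot/h)$. Split $\varphi$ by a smooth partition of unity subordinate to charts, convolve each piece with $2\kappa_h-\kappa_h*\kappa_h$ in its chart, and add the results. Properties (i)--(iii) are the usual properties of mollifiers.

For (iv), let $f$ be one piece of $\varphi$, and let $\tilde g$ be $g$ times the density of $dx$ and a cut-off equal to $1$ near the support of $f$. The contribution of this piece is
\[
-\int(\tilde g-\kappa_h*\tilde g)(f-\kappa_h*f).
\]
By Taylor's formula the two factors are $O(h^{k-2}\|g\|_{C^{k-2}})$ and $O(h^k\|\varphi\|_{C^k})$.
\end{proof}

\subsection{Some lemmas about grey-scale images}
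Fix an admissible $\psi_0$ and put $y(x)=\Psi(x,\psi_0(x))$. Our starting point is the identity
\begin{equation}\label{difference}
\theta^\psi(z)-\theta^{\psi_0}(z)=\int_M\int_{\psi_0(x)}^{\psi(x)}\rho_a(z-\Psi(x,t))J(x,t)\,dt\,dx .
\end{equation}
For $1\leq j\leq K$, define $L_j=L_j^{\psi_0}:L^2(M)\to\R^{Z_a}$ by
\[
L_j\varphi(z)=\int_M\lambda_j(z,x)\varphi(x)\,dx,\qquad
\lambda_j(z,x)=\frac{a^j}{j!}\,\partial_t^{j-1}\big[\rho_a(z-\Psi(x,t))J(x,t)\big]_{t=\psi_0(x)} .
\]
Put $\alpha=d+k+1$ and $\omega(z,x)=a^{-m}(1+|z-y(x)|/a)^{-\alpha}$.

\begin{lem}\label{expansion}
We have $|\lambda_j|\leq C\omega$. For $\|v\|_\infty\leq1$ and $0\leq q\leq K$,
\begin{equation}\label{taylor}
\Big|\theta^{\psi_0+av}(z)-\theta^{\psi_0}(z)-\sum_{j=1}^qL_j(v^j)(z)\Big|\leq C\int_M\omega(z,x)|v(x)|^{q+1}dx .
\end{equation}
If $\|\psi-\psi_0\|_\infty\leq a^{9/8}$, the kernels of $L_1^\psi$ and $L_1^{\psi_0}$ differ by at most $Ca^{1/8}\omega$. Any operator $L$ with kernel bounded by $\omega$ satisfies
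\begin{equation}\label{schur}
\begin{aligned}
\|L\varphi\|_\infty&\leq C\|\varphi\|_\infty, &\qquad a^m\|L^*w\|_\infty&\leq C\|w\|_\infty,\\
|L\varphi|&\leq Ca^{-m/2}\|\varphi\|_2, & \|L^*w\|_2&\leq Ca^{-m/2}|w|.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $\rho$ is a Schwartz function, for $|t-\psi_0(x)|\leq a$ and $j\leq K$ the $j$th derivative in $t$ of the integrand in \eqref{difference} is at most $Ca^{-j-1}\omega(z,x)$. The first three claims follow by Taylor's formula. The map $y$ is bi-Lipschitz, so $\int_M\omega(z,x)\,dx\leq C$. Also $\sum_z\omega(z,x)\leq Ca^{-m}$. These two bounds and Schur's test give \eqref{schur}.
\end{proof}

Next we construct an approximate left inverse of $L_1$. Put $T=a^mL_1^*L_1$ and $\mu=T1$. The kernel of $T$ satisfies
\begin{equation}\label{Tkernel}
0\leq T(x,x')=a^m\sum_z\lambda_1(z,x)\lambda_1(z,x')\leq Ca^{-m}(1+|x-x'|/a)^{-\alpha}.
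\end{equation}
By \eqref{seen}, each $x$ has a pixel $z$ with $\lambda_1(z,x')\geq ca^{-m}$ for all $|x'-x|\leq ca$. Hence
\begin{equation}\label{mu}
c\leq\mu\leq C .
\end{equation}

Let $a\leq\ell\leq\sqrt a$. Choose a maximal $2\ell$-separated subset $\{x_Q\}$ of $M$, and partition $M$ into the corresponding Euclidean Voronoi cells $Q$. Each $Q$ contains the points of $M$ at distance less than $\ell$ from $x_Q$, and it lies within distance $2\ell$ of $x_Q$. It is cut out by a bounded number of hyperplanes uniformly transversal to $M$. So the points of $M$ within distance $O(a)$ of its relative boundary have measure $O(a\ell^{m-1})$.

Let $\mathcal P_Q$ be the space of polynomials of degree less than $k$ in the projection of $(x-x_Q)/\ell$ onto the tangent plane at $x_Q$. We regard these as functions on all of $M$. The norms $|p|_Q=\sup_Q|p|$ and $\ell^{-m/2}\|p\|_{L^2(Q)}$ are uniformly equivalent to the norm of the coefficient vector. Thus
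\[
|p(x')-p(x)|\leq C|p|_Q\,\frac a\ell\Big(1+\frac{|x-x'|}a\Big)^k,\qquad x\in Q,\ x'\in M,
\]
and \eqref{Tkernel} gives
\begin{equation}\label{Tp}
|Tp-\mu p|\leq C(a/\ell)|p|_Q\quad\text{on }Q .
\end{equation}
By \eqref{mu} and \eqref{Tp}, there is a $C_2$ such that $\int_Qp\,Tp\geq c\int_Qp^2$ whenever $\ell\geq C_2a$. For such $\ell$ and $f\in L^2(M)$, define $Af$ on $Q$ to be the unique $p\in\mathcal P_Q$ with
\begin{equation}\label{Adef}
\int_Qq\,Tp\,dx=\int_Qq\,f\,dx\qquad\text{for all }q\in\mathcal P_Q .
\end{equation}
Finally, put $B=a^mAL_1^*$.

\begin{lem}\label{inverse}
Suppose $C_2a\leq\ell\leq\sqrt a$.
\begin{enumerate}
\item[(i)] $\|Bw\|_\infty\leq C\|w\|_\infty$ and $|B^*g|\leq Ca^{m/2}\|g\|_2$.
\item[(ii)] $\|BL_1\varphi-\varphi\|_\infty\leq C\ell^k\|\varphi\|_{C^k}$.
\item[(iii)] For each $x\in M$ there is a $g_x$ with $\|g_x\|_2^2\leq C\ell^{-m}$ and $Bw(x)=\int g_x\,Bw$ for all $w$.
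\end{enumerate}
\end{lem}

\begin{proof}
Taking $q=p$ in \eqref{Adef} gives $\|Af\|_{L^2(Q)}\leq C\|f\|_{L^2(Q)}$. By the equivalence of norms, $A$ is bounded on both $L^2$ and $L^\infty$. Now (i) follows from \eqref{schur}.

For (ii), note that $BL_1=AT$. Let $p\in\mathcal P_Q$ be the Taylor polynomial of $\varphi$ at $x_Q$. Then $|\varphi(x)-p(x)|\leq C\|\varphi\|_{C^k}|x-x_Q|^k$ on all of $M$. By \eqref{Tkernel}, $|T(\varphi-p)|\leq C\ell^k\|\varphi\|_{C^k}$ on $Q$. Since $ATp=p$ on $Q$, and $Af|_Q$ depends only on $f|_Q$, the claim follows.

For (iii), let $Q$ be the cell containing $x$, and let $g_x$ represent evaluation at $x$ on $\mathcal P_Q\subseteq L^2(Q)$.
\end{proof}

The last lemma provides a preliminary estimate of $X$ that is accurate to a small fraction of a pixel.

\begin{lem}\label{pilot}
Let $Y'$ be an image of $X\in\X$ with noise level at most $C\sqrt{\log(1/a)}$. There is an estimate $X_0=X_0(Y')\in\X$, taking countably many values, with the following property. Outside an event whose probability is smaller than every power of $a$, uniformly in $X$, we have $X=X_\psi$ and $X_0=X_{\psi_0}$ for admissible functions on $M(X_0)$, and
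\begin{equation}\label{good}
\|\psi-\psi_0\|_\infty\leq a^{9/8},\qquad \|\psi-\psi_0\|_{C^2}\leq Ca^{1-2/k}.
\end{equation}
\end{lem}

\begin{proof}
Consider the sets
\[
D=\{z\in Z_a:|z-z_0|\leq a^{2/3},\ |\langle z-z_0,u\rangle|\leq(2C_1+2)a\},
\]
where $z_0\in a\La\cap B(\Lambda+\frac32)$ and $u$ runs through an $a$-net of the unit sphere with $O(a^{-m})$ points. There are polynomially many such sets, and $ca^{-m/3}\leq\#D\leq Ca^{-m/3}$. Put $t_D=(\#D)^{1/2}\log^2(1/a)$. Fix a dense sequence in $\X$, and let $X_0$ be its first member with
\[
\Big|\sum_{z\in D}\big(Y'_z-\theta^{X_0}(z)\big)\Big|\leq t_D\qquad\text{for all }D .
\]
If there is none, take the first member of the sequence. Except with probability $O(\exp(-c\log^3(1/a)))$, the sum of the noise over each $D$ is at most $t_D/2$ in absolute value. Then a suitable $X_0$ exists, and
\begin{equation}\label{test}
\Big|\sum_{z\in D}\big(\theta^X(z)-\theta^{X_0}(z)\big)\Big|\leq2t_D\qquad\text{for all }D .
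\end{equation}

We first claim that \eqref{test} forces $X$ and $X_0$ to be within distance $\delta_0$ when $a$ is small. Otherwise, along a sequence $a\to0$, they converge to two different members of $\X$. Some closed ball lies in the interior of one limit and outside the other. On a set $D$ at the centre of this ball, $\theta^X-\theta^{X_0}$ tends uniformly to $1$ or to $-1$. This contradicts \eqref{test}, and so $X=X_\psi$ over $M(X_0)$.

Suppose now that $|\psi-\psi_0|$ has a maximum larger than $a^{9/8}$, attained at $x_0$. We treat the case $\psi(x_0)>\psi_0(x_0)$, as the other is symmetric. The gradient of $\psi-\psi_0$ vanishes at $x_0$, so $\psi-\psi_0\geq a^{9/8}/2$ for $|x-x_0|\leq a^{3/5}$. Choose $D$ with $|z_0-y(x_0)|\leq C_1a$ and with $u$ within distance $a$ of the normal of $X_0$ at $y(x_0)$. Sum \eqref{difference} over $D$.

The points with $|x-x_0|>a^{3/5}$ contribute less than any power of $a$, because $\Psi(x,t)$ is then at distance at least $ca^{3/5}$ from $D$. The other points contribute non-negatively. If $|x-x_0|\leq ca^{2/3}$ and $0\leq t-\psi_0(x)\leq a^{9/8}/2$, then $D$ contains every pixel within distance $C_1a$ of $\Psi(x,t)$. By \eqref{seen}, the sum is at least
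\[
c\,a^{-d}a^{2m/3}a^{9/8}=c\,a^{1/8-m/3}.
\]
This exceeds $2t_D\leq Ca^{-m/6}\log^2(1/a)$, a contradiction. The $C^2$ bound in \eqref{good} follows by interpolation with the $C^k$ bound.
\end{proof}

\section{Asymptotic bound on the error}\label{upper}
\begin{thm}\label{rate}
Let $k>2$, and suppose that $i=0$ or $k\geq(d+7)/4$. For all small $a$ and all $\sigma\in[0,\Lambda]$,
\[
\mathcal R_i(a,\sigma)\leq C\Big(\eps+\eps^{\frac{8(k-1)}{4k+d-1}}+a^k\Big).
\]
\end{thm}

The estimator depends on parameters $\eta$, $\ell$ and $h$. We use
\begin{align}
\eta&=1/2, & \ell&=C_2a &&\text{in Theorem \ref{rate}},\label{P1}\\
\eta&=1/\log(1/a), & \ell&=a\eta^{-3} &&\text{in Theorem \ref{efficient}}.\label{P2}
\end{align}
In both cases we put $h_*=\eps^{4/(4k+m)}$ and $h=\max\{h_*,\ell\}$.

\paragraph{Independent copies of the image.}
Let $N$ be a large integer depending only on $K$, and put $p_0=1-\eta$ and $p_1=\dots=p_N=\eta/N$. The matrix with entries $\delta_{jl}/p_j-1$ is positive semidefinite by the Cauchy--Schwarz inequality. For each pixel, generate a centred Gaussian vector $(\xi_z^0,\dots,\xi_z^N)$ with this covariance, independently of everything else, and put $Y^j_z=Y_z+\sigma\xi^j_z$. Computing covariances shows that $Y^0,\dots,Y^N$ are independent images of $X$ with noise variances $\sigma^2/p_j\leq N\sigma^2/\eta$.

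Apply Lemma \ref{pilot} to $Y^1$ to obtain $X_0$, $M$ and $\psi_0$. These determine the operators $L_j$, $B$ and $P_h$.

\paragraph{Estimating the boundary.}
Put $\hat v_0=0$ and define recursively
\begin{equation}\label{recursion}
\hat v_{t+1}=B\Big(R-\sum_{j=2}^KL_j\big(\hat v_t^{(j,1)}\cdots\hat v_t^{(j,j)}\big)\Big).
\end{equation}
Here $R=Y^l-\theta^{\psi_0}$ for an image $Y^l$ that is used nowhere else. The $\hat v_t^{(j,q)}$ are versions of $\hat v_t$ built from disjoint collections of further images. Put $\hat u=a\hat v_K$.

\paragraph{Estimating the functional.}
Using versions $\hat u_{jq}$ of $\hat u$ built from disjoint collections of images, put
\begin{equation}\label{estimator}
\tilde W=W(\psi_0)+\sum_{j=1}^K\frac1{j!}W^{(j)}(\psi_0)\big[P_h\hat u_{j1},\dots,P_h\hat u_{jj}\big].
\end{equation}
The image $Y^0$ is used for the term $R$ in the last step of the construction of $\hat u_{11}$. The total number of images needed depends only on $K$, and this fixes $N$.

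Finally, truncate $\tilde W$ at $\pm(1+\max_\X|W|)$ and average over the auxiliary variables $\xi$. The result $\hat W_i$ is a function of $Y$ alone.

\medskip
In the next two lemmas, means and variances are conditional on $Y^1$, and we assume the conclusion of Lemma \ref{pilot}. Write $u=\psi-\psi_0$ and
\[
\beta^2=a^{1/4}+\eta^{-1}\sigma^2(a/\ell)^m .
\]
This quantity is bounded under both \eqref{P1} and \eqref{P2}.

\begin{lem}\label{boundary}
Let $R$ be the residual used in the last step of the construction of $\hat u$. For all $g\in L^2(M)$,
\begin{align}
\|\E\hat u-u\|_\infty&\leq C\ell^k,\label{ubias}\\
\Var\int_Mg\hat u&\leq C\eta^{-1}\eps^2\|g\|_2^2,\label{uvar}\\
\Var\Big(\int_Mg\hat u-a\langle B^*g,R\rangle\Big)&\leq C\eta^{-1}\beta^2\eps^2\|g\|_2^2.\label{ulin}
\end{align}
\end{lem}

\begin{proof}
Put $v=u/a$ and $\bar v_t=\E\hat v_t$. Then $\|v\|_\infty\leq a^{1/8}$ and $\|v\|_{C^k}\leq C/a$. By independence, the products in \eqref{recursion} have means $\bar v_t^{\,j}$. Hence \eqref{taylor} and Lemma \ref{inverse}(i) give
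\[
\bar v_{t+1}=BL_1v+\sum_{j=2}^KBL_j\big(v^j-\bar v_t^{\,j}\big)+O(a^{(K+1)/8})
\]
in the supremum norm. Let $e_t=\|\bar v_t-v\|_\infty$. As long as $e_t\leq Ca^{1/8}$, Lemma \ref{inverse} yields
\[
e_{t+1}\leq C\big(\ell^k/a+a^{(K+1)/8}+a^{1/8}e_t\big).
\]
Since $e_0\leq a^{1/8}$ and $\ell^k/a\leq a^{1/8}$, induction shows that $\|\bar v_t\|_\infty\leq Ca^{1/8}$ for $t\leq K$, and that $e_K\leq C(\ell^k/a+a^{(K+1)/8})$. As $K\geq8k$, this proves \eqref{ubias}.

We next show by induction on $t$ that
\begin{equation}\label{induct}
\Var\int g\hat v_t\leq C\eta^{-1}\sigma^2a^m\|g\|_2^2\quad\text{for all }g,\qquad \sup_x\E\,\hat v_t(x)^2\leq C\beta^2 .
\end{equation}
The second bound follows from the first, using Lemma \ref{inverse}(iii) and the bound on $\bar v_t$. Both are trivial for $t=0$.

Suppose they hold for $t$. By Lemma \ref{inverse}(i), the term $\langle B^*g,R\rangle$ in $\int g\hat v_{t+1}$ has variance at most $C\eta^{-1}\sigma^2a^m\|g\|_2^2$. Up to sign, each other term is
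\[
\int_Mg_j\prod_{q=1}^j\hat v_t^{(j,q)}\,dx,\qquad g_j=L_j^*B^*g,\qquad\|g_j\|_2\leq C\|g\|_2 .
\]
Condition on all factors but one and apply the first bound in \eqref{induct}. The Efron--Stein inequality then bounds the variance of this term by
\[
C\eta^{-1}\sigma^2a^m\sum_{q=1}^j\int_Mg_j^2\prod_{q'\neq q}\E\big(\hat v_t^{(j,q')}\big)^2dx
\leq C\eta^{-1}\sigma^2a^m\beta^{2(j-1)}\|g\|_2^2 .
\]
Since $\beta$ is bounded, the induction is complete. As $\eps^2=\sigma^2a^{m+2}$, this proves \eqref{uvar}. The last display, for $j\geq2$, also proves \eqref{ulin}.
\end{proof}

\begin{lem}\label{functional}
Put $\gamma_q^2=a^{2-4/k}+\eta^{-1}\eps^2h^{-m-2q}$ for $q=1,2$. Let $\gamma=\gamma_1$ if $i=0$ and $\gamma=\gamma_2$ otherwise. Let $\tilde W_{\geq2}$ be the sum of the terms with $j\geq2$ in \eqref{estimator}. Then
\begin{align}
|\E\tilde W-W(X)|&\leq C(\ell^k+h^{2k-2}),\label{Wbias}\\
\Var\tilde W_{\geq2}&\leq C\eta^{-1}\eps^2\gamma_2^2(1+\gamma)^{2K}.\label{Wvar}
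\end{align}
\end{lem}

\begin{proof}
Put $\bar u=\E\hat u$, which is the same for all versions. By Lemma \ref{smooth}, \eqref{good}, \eqref{ubias} and $h\geq\ell$,
\begin{equation}\label{C2}
\|P_h\bar u\|_{C^2}\leq C\|u\|_{C^2}+Ch^{-2}\ell^k\leq Ca^{1-2/k}.
\end{equation}
By independence, $\E\tilde W$ is the Taylor polynomial of order $K$ of $W$ at $\psi_0$, evaluated at the increment $P_h\bar u$. By \eqref{C2} and the choice of $K$,
\[
\E\tilde W=W(\psi_0+P_h\bar u)+O(a^k).
\]
The function $\EL$ is bounded along the segment from $\psi_0+P_h\bar u$ to $\psi_0+P_hu$. So \eqref{first} and \eqref{ubias} give
\[
W(\psi_0+P_h\bar u)=W(\psi_0+P_hu)+O(\ell^k).
\]
The functions $\psi_t=\psi+t(P_hu-u)$, $0\leq t\leq1$, are bounded in $C^k$. Hence $\EL(\psi_t)$ is bounded in $C^{k-2}$, and Lemma \ref{smooth}(iv) gives
\[
W(\psi_0+P_hu)-W(\psi)=\int_0^1\!\int_M\EL(\psi_t)(P_hu-u)\,dx\,dt=O(h^{2k-2}).
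\]
This proves \eqref{Wbias}.

By \eqref{C2}, \eqref{uvar} and Lemma \ref{smooth}(ii),
\begin{equation}\label{jets}
\sup_x\E|\jet^qP_h\hat u(x)|^2\leq C\gamma_q^2,\qquad q=1,2 .
\end{equation}
Differentiate \eqref{first} and use the symmetry of $W^{(j)}$. For \emph{each} index $q$ we get
\[
W^{(j)}(\psi_0)[\varphi_1,\dots,\varphi_j]=\int_M\varphi_qG_q\,dx,
\]
where $G_q(x)$ is multilinear in the $\jet^2\varphi_{q'}(x)$, $q'\neq q$, with bounded coefficients. Thus no derivative falls on $\varphi_q$. If $i=0$, each monomial of $G_q$ contains at most one second derivative.

Take $\varphi_q=P_h\hat u_{jq}$. Independence and \eqref{jets} give $\E\|G_q\|_2^2\leq C\gamma_2^2\gamma^{2(j-2)}$. Conditionally on the other factors, \eqref{uvar} with $g=P_h^*G_q$ bounds the variance of the integral by $C\eta^{-1}\eps^2\|G_q\|_2^2$. The Efron--Stein inequality gives \eqref{Wvar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
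Use the parameters \eqref{P1}. We have $\eps\leq h^{k+m/4}$ and $h\geq a$, so
\begin{equation}\label{gammas}
\eps h^{-m/2-1}=\sigma(a/h)^{m/2+1}\leq\Lambda,\qquad \eps h^{-m/2-2}\leq h^{k-2-m/4}.
\end{equation}
Since $2+m/4=(d+7)/4$, the quantity $\gamma$ is bounded in both cases of the theorem.

By \eqref{uvar}, the term $j=1$ in \eqref{estimator} has variance $O(\eps^2)$. With \eqref{Wvar} this gives
\[
\Var\tilde W\leq C(\eps^2+\eps^4h^{-m-4})\leq C(\eps^2+h_*^{4k-4}).
\]
By \eqref{Wbias} and $2k-2>k$, the bias is $O(a^k+h_*^{2k-2})$.

Truncation does not increase the error. It also makes the error bounded on the exceptional event of Lemma \ref{pilot}, which therefore contributes $O(a^{2k})$ to the mean squared error. By Jensen's inequality, averaging over $\xi$ does not increase the mean squared error. Finally, $h_*^{2k-2}=\eps^{8(k-1)/(4k+d-1)}$.
\end{proof}

\section{Lower bounds near a ball}\label{ball}
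All three terms in Theorem \ref{rate} already occur for small perturbations of a ball.

\begin{thm}\label{lower}
Let $k>2$ and $0\leq i\leq d-2$, and let $\Lambda$ be large in terms of $d$ and $k$. For all small $a$ and all $\sigma\in[0,\Lambda]$:
\begin{enumerate}
\item[(i)] $\mathcal R_i\geq c\eps$.
\item[(ii)] $\mathcal R_i\geq c\eps^{\frac{8(k-1)}{4k+d-1}}$ if $\eps\geq a^{k+m/4}$.
\item[(iii)] $\mathcal R_i\geq ca^k$ if Condition \ref{narrow} holds.
\end{enumerate}
\end{thm}

If $\eps<a^{k+m/4}$, the first two terms in \eqref{minimax} are $o(a^k)$. The theorem therefore gives the reverse inequalities announced after \eqref{minimax}.

\begin{proof}
Let $M$ be a unit sphere with centre in $B(1)$, and take $\psi_0=0$. For large $\Lambda$, the class $\X$ contains every $X_\psi$ with $\|\psi\|_{C^k}\leq1/10$. The shape operator of $X_\psi$ is $\mathrm{Id}-\nabla^2\psi-\psi\,\mathrm{Id}$ up to quadratic terms. Therefore
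\[
\EL(\psi)=b_0-b_1\Delta\psi+O(|\psi|+|\jet^2\psi|^2),
\]
where $b_0=(i+1)\binom m{i+1}$ and $b_1=(i+1)\binom{m-1}i$ are positive. Integrating \eqref{first} along $t\psi$ gives
\begin{equation}\label{second}
W(\psi)-W(0)=b_0\int_M\psi+\frac{b_1}2\int_M|\nabla\psi|^2+O\big(\|\psi\|_\infty^2+\|\psi\|_\infty\|\psi\|_{C^2}^2\big).
\end{equation}

We use the usual testing argument. Suppose that the law of $Y$ for the ball has total variation distance at most $1/2$ from a mixture of laws for sets with $W\geq W(0)+t$. Any test between the two has an error probability of at least $1/4$. Testing whether $\check W\geq W(0)+t/2$ shows that $\mathcal R_i\geq t/4$. Recall also that standard Gaussian laws with means $w$ and $w'$ have total variation distance at most $|w-w'|$. Below, $\delta>0$ is a small constant.

(i) Assume $\sigma>0$ and take $\psi\equiv\delta\eps$. By Lemma \ref{expansion}, $|\theta^\psi-\theta^0|/\sigma\leq C\delta$. By \eqref{second}, $W(\psi)-W(0)\geq c\delta\eps$.

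(ii) Put $h=h_*$. Then $h\geq a$ and $\eps^2=h^{2k+m/2}$. Choose functions $\varphi_1,\dots,\varphi_q$, with $ch^{-m}\leq q\leq Ch^{-m}$, that are rotations of one smooth bump of integral zero, width $h$ and height $\delta h^k$. Their supports are to be separated by distance $h$. For $\tau\in\{\pm1\}^q$, put $\psi_\tau=\sum_j\tau_j\varphi_j$. Then $\|\psi_\tau\|_{C^k}\leq C\delta$. Since $3k-4>2k-2$, \eqref{second} gives
\[
W(\psi_\tau)-W(0)\geq c\delta^2h^{2k-2}\qquad\text{for all }\tau .
\]

Put $w_j=L_1\varphi_j/(\sigma a)$. We have $h^k=\eps^{4k/(4k+m)}\leq a$ for small $a$, so Lemma \ref{expansion} applies and gives
\[
\Big|\frac{\theta^{\psi_\tau}-\theta^0}\sigma-\sum_j\tau_jw_j\Big|\leq C\sigma^{-1}a^{-m/2}\Big(\frac{\delta h^k}a\Big)^2=C\delta^2\sigma\Big(\frac ah\Big)^{m/2}\leq C\delta^2 .
\]
It is therefore enough to compare the standard Gaussian law with the mixture of its translates by $\sum_j\tau_jw_j$, where $\tau$ is uniform. By \eqref{schur}, the Gram matrix $G$ of the $w_j$ has operator norm at most
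\[
C\delta^2\eps^{-2}h^{2k+m}=C\delta^2h^{m/2}.
\]
Hence $|G\tau|^2\leq C\delta^4$. With $\tau'$ an independent copy of $\tau$, the $\chi^2$ divergence of the mixture satisfies
\[
1+\chi^2=\E\exp\langle G\tau,\tau'\rangle\leq\E\exp(|G\tau|^2/2)\leq e^{C\delta^4}.
\]
For small $\delta$, the total variation distance is below $1/2$.

(iii) We construct two sets with exactly the same grey-values. Choose $w_0\in U$ and put $e=\nabla\rho(w_0)$. Fix $r_0>0$ such that the ball of radius $3r_0$ about $w_0$ lies in $U$ and $|\nabla\rho-e|\leq|e|/10$ on it. Take $\delta$ small compared with $r_0$. Let $\Gamma$ be the part of $M$ where $|\langle\nu,e\rangle|\leq|e|/2$. Averaging the centre of $M$ over a cell of $a\La$ shows that we can choose this centre so that at least $c\delta a^{-m}$ pixels $z$ satisfy
\[
\dist(z-aw_0,\Gamma)\leq\delta a .
\]

For each such $z$, start at the point of $\Gamma$ nearest to $z-aw_0$. Move a distance $r_0a$ along $M$ in each of the two directions parallel to the tangential part of $e$. This gives two points of $M$, and the balls of radius $\delta a$ about them lie in $z-aU$. By the choice of $r_0$ and $\Gamma$, the values of $\rho_a(z-\cdot)$ on one ball exceed those on the other by a factor of at least $1+2c_1$, where $c_1>0$ is independent of $a$ and $z$.

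In the ball with the smaller values, add to $\psi$ a non-negative bump of width $\delta a/2$ and height $\delta'a^k$. In the other ball, subtract $t$ times a congruent bump. By \eqref{difference}, the change in the grey-value at $z$ is continuous in $t$, positive for $t=0$, and negative for $t=1/(1+c_1)$ when $a$ is small. Choose $t$ between these values so that the change is zero.

By Condition \ref{narrow}, the sets $z-aU$ are disjoint, and a change of $X$ inside $z-aU$ affects no other pixel. Making all these changes gives a function $\psi$ with $\theta^\psi=\theta^0$ on $a\La$. For a small constant $\delta'$ we have $\|\psi\|_{C^k}\leq1/10$, and $\int\psi\geq ca^k$. The error term in \eqref{second} is $O(a^{2k}+a^{3k-4})=o(a^k)$. Hence $W(\psi)-W(0)\geq ca^k$.
\end{proof}

\section{Asymptotic variance formulas}\label{variance}
In this section $\sigma\in(0,\Lambda]$ is fixed. For $X\in\X$ and $z\in Z_a$, put
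\[
w^X_z=(i+1)\int_{\partial X}a\,\rho_a(z-y)\frac{s_{i+1}(y)}{I(n(y))}\,\Ha^m(dy).
\]

\begin{thm}\label{efficient}
Suppose \eqref{threshold} holds, and let $\hat W_i$ be the estimator with parameters \eqref{P2}. Uniformly for $X\in\X$, as $a\to0$,
\begin{equation}\label{linear}
\E\Big(\hat W_i-W_i(X)-\sigma a^d\sum_{z}w_z^X\zeta_z\Big)^2=o(\eps^2),\qquad a^m|w^X|^2\to\Sigma_i(X)^2 .
\end{equation}
Consequently, uniformly on $\X$, the bias is $o(\eps)$, and
\[
\Var\hat W_i=\sigma^2a^{d+1}\big(\Sigma_i(X)^2+o(1)\big),\qquad
\frac{\hat W_i-W_i(X)}{\eps\,\Sigma_i(X)}\Rightarrow N(0,1).
\]
The normal limit remains valid with $\Sigma_i(X_0(Y))$ in place of $\Sigma_i(X)$, where $X_0(Y)$ is the estimate of Lemma \ref{pilot}.
\end{thm}

\begin{thm}\label{infobound}
Let $X$ be a compact $d$-dimensional manifold with $C^k$ boundary, $k>2$, and let $\Lambda$ be large in terms of $X$. For every neighbourhood $\mathcal U$ of $X$ in $\X$,
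\[
\liminf_{a\to0}\ a^{-d-1}\inf_{\check W}\sup_{X'\in\mathcal U}\E\big(\check W-W_i(X')\big)^2\geq\sigma^2\Sigma_i(X)^2 .
\]
\end{thm}

Both proofs rest on the following lemma. For a function $\psi$ on $M$, let $n(x)$ be the normal of $X_\psi$ at $\Psi(x,\psi(x))$, and put
\[
I_\psi(x)=I(n(x))\,J(x,\psi(x))\,\langle\nu(x),n(x)\rangle .
\]
This function is continuous and positive. By \eqref{area} and \eqref{first},
\begin{equation}\label{identify}
\int_M\frac{\EL(\psi)^2}{I_\psi}\,dx=\Sigma_i(X_\psi)^2,\qquad w^{X_\psi}=L_1^\psi\big(\EL(\psi)/I_\psi\big).
\end{equation}

Call $x$ \emph{rational} if $n(x)$ is parallel to a non-zero vector of $\La^*$. Near such points the lattice need not average out, and they may form a set of positive measure. However, the derivative of a $C^1$ map vanishes almost everywhere on each of its level sets, and there are only countably many rational directions. Hence all principal curvatures vanish at almost every rational point, and
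\begin{equation}\label{flat}
\EL(\psi)=0\quad\text{at almost every rational point.}
\end{equation}
This is why no assumption on the orientation of the lattice is needed.

\begin{lem}\label{average}
Fix $M$ and let $a\to0$ along a sequence, with $\ell=a\log^3(1/a)$. Let $\psi_0=\psi_{0,a}$ be admissible and converge to $\psi$ in $C^2$, and form $T$ and $A$ from $\psi_0$. Suppose that $f_a\to f$ uniformly, where $f$ is continuous and vanishes at almost every rational point of $\psi$. Then
\[
A^*f_a\to f/I_\psi\ \text{ in }L^2(M),\qquad \int_Mf_a\,Tf_a\to\int_MI_\psi f^2 .
\]
\end{lem}

\begin{proof}
By \eqref{area}, $L_11(z)$ is the integral of $a\rho_a(z-\cdot)\langle\nu,n\rangle$ over $\partial X_{\psi_0}$. Rescale by $1/a$ about $y(x)$, so that this surface converges to its tangent plane. Uniformly in $x$, and for $(z-y(x))/a$ in bounded sets, we obtain
\[
L_11(z)=\langle\nu(x),n(x)\rangle\,\rho_{n(x)}\big(\langle z-y(x),n(x)\rangle/a\big)+o(1).
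\]
Since $L_11$ is bounded and $\rho$ decays rapidly, it follows that, uniformly in $x$,
\begin{equation}\label{periodic}
\mu(x)=J(x,\psi(x))\langle\nu(x),n(x)\rangle\,F\big(y(x)/a,n(x)\big)+o(1),
\end{equation}
where
\[
F(w,u)=\sum_{z\in\La}\rho(z-w)\,\rho_u(\langle z-w,u\rangle).
\]
The function $F$ is continuous. In $w$ it is smooth and $\La$-periodic, with mean $c_\La^{-1}\int\rho(w)\rho_u(\langle w,u\rangle)\,dw=I(u)$.

Fix a point $x$ that is not rational, and let $Q$ be the cell containing it. We claim that, uniformly for $p,q\in\mathcal P_Q$,
\begin{equation}\label{gram}
\int_Q\mu\,pq=I_\psi(x)\int_Qpq+o\big(\ell^m|p|_Q|q|_Q\big).
\end{equation}
On $Q$ we may replace the continuous functions $J$, $\nu$ and $n$ in \eqref{periodic} by their values at $x$. Expand $F(\cdot,n(x))$ in its absolutely convergent Fourier series. It is then enough to show that, for each $\xi\in\La^*\setminus\{0\}$,
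\[
\int_Qp(x')q(x')\exp\big(2\pi\mathrm i\langle\xi,y(x')\rangle/a\big)\,dx'=o\big(\ell^m|p|_Q|q|_Q\big).
\]
Work in a chart about $x$. Since $\xi$ is not parallel to $n(x)$, there is a vector $e$ such that the derivative of $\langle\xi,\Psi(\cdot,\psi(\cdot))\rangle$ at $x$ in the direction $e$ equals $1/2$. Translate the variable of integration by $ae$. This multiplies the exponential by $-1+o(1)$. It changes $pq$ times the density of $dx'$ by $O(|p|_Q|q|_Q\,a/\ell)$, and it changes the domain by a set of measure $O(a\ell^{m-1})$. So the integral equals its own negative up to the required error. This proves \eqref{gram}.

By \eqref{Adef}, the restriction of $A^*f_a$ to $Q$ is the polynomial $q\in\mathcal P_Q$ with
\[
\int_Qq\,Tp=\int_Qf_a\,p\qquad\text{for all }p\in\mathcal P_Q .
\]
Taking $p=q$ gives $|q|_Q\leq C\sup_Q|f_a|$. Thus $A^*f_a$ is uniformly bounded and tends to $0$ at every zero of $f$. At a non-rational $x$, \eqref{Tp} and \eqref{gram} give
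\[
\int_Q\big(I_\psi(x)q-f(x)\big)p=o(\ell^m|p|_Q)\qquad\text{uniformly in }p\in\mathcal P_Q .
\]
Taking $p=I_\psi(x)q-f(x)$ shows that $A^*f_a(x)\to f(x)/I_\psi(x)$. Almost every point is non-rational or a zero of $f$, so bounded convergence proves the first claim.

By \eqref{Tkernel} and uniform continuity, $Tf_a=\mu f+o(1)$ uniformly. The average of $\mu f^2$ over the cell containing $x$ tends to $I_\psi(x)f(x)^2$ at non-rational points, by \eqref{gram}, and also at zeros of $f$. Bounded convergence proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{efficient}]
We first condition on $Y^1$ and assume the conclusion of Lemma \ref{pilot}. To prove uniform estimates, it is enough to consider a sequence $a\to0$ with arbitrary sets $X_a\in\X$ and arbitrary preliminary estimates satisfying \eqref{good}. Passing to a subsequence, we may assume that $M$ is fixed, that $X_a=X_{\psi_a}$, and that $\psi_a$ and $\psi_{0,a}$ converge in $C^2$ to the same function $\psi$.

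By \eqref{threshold}, we have $\ell^k=o(\eps)$ and $h^{2k-2}=o(\eps)$. By \eqref{Wbias}, the conditional bias of $\tilde W$ is $o(\eps)$. By \eqref{gammas} and \eqref{threshold}, $\gamma_1$ and $\gamma_2$ are bounded by a positive power of $a$. So \eqref{Wvar} gives $\Var\tilde W_{\geq2}=o(\eps^2)$.

The term $j=1$ in \eqref{estimator} is $\int g_a\hat u_{11}$, where $g_a=P_h^*\EL(\psi_{0,a})$ converges uniformly to $\EL(\psi)$. Under \eqref{P2} we have $\eta^{-1}\beta^2\to0$. Put $\zeta^0=\zeta+\xi^0$, so that $\sigma\zeta^0$ is the noise in $Y^0$. By \eqref{ulin} and $aB^*=a^dL_1A^*$,
\begin{equation}\label{almost}
\tilde W-W(X_a)=\sigma a^d\langle L_1A^*g_a,\zeta^0\rangle+o(\eps)
\end{equation}
in conditional mean square.

Put $\varphi_a=\EL(\psi_a)/I_{\psi_a}$ and $\varphi_*=\EL(\psi)/I_\psi$. Then $\varphi_a\to\varphi_*$ uniformly. By \eqref{flat} and Lemma \ref{average}, $A^*g_a\to\varphi_*$ in $L^2$. Now \eqref{identify} and Lemma \ref{expansion} give
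\[
|L_1A^*g_a-w^{X_a}|\leq|L_1(A^*g_a-\varphi_a)|+|(L_1-L_1^{\psi_a})\varphi_a|=o(a^{-m/2}).
\]
Since $\sigma^2a^{2d-m}=\eps^2$, we may replace $L_1A^*g_a$ by $w^{X_a}$ in \eqref{almost}. Applying Lemma \ref{average} with $\psi_a$ in the role of $\psi_{0,a}$, we also get
\[
a^m|w^{X_a}|^2=\int_M\varphi_a\,T\varphi_a\to\int_MI_\psi\varphi_*^2=\Sigma_i(X_\psi)^2 .
\]
This proves the second assertion in \eqref{linear}.

We now remove the conditioning. Put $G=\sigma a^d\langle w^X,\zeta^0\rangle$, which is Gaussian with variance $O(\eps^2)$. Truncation is $1$-Lipschitz, and it changes $W(X)+G$ by at most $|G|\mathbf 1_{\{|G|>1\}}$. The exceptional event of Lemma \ref{pilot} has probability smaller than every power of $a$. So the truncated $\tilde W$ equals $W(X)+G+o(\eps)$ in mean square, uniformly in $X$.

The variables $\xi^0_z$ have variance $\eta/(1-\eta)\to0$, so $\zeta^0$ may be replaced by $\zeta$ in $G$. The resulting linear term does not involve $\xi$. Averaging over $\xi$ and applying Jensen's inequality proves \eqref{linear}.

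The remaining assertions follow because the linear term in \eqref{linear} is exactly Gaussian, $\Sigma_i$ is uniformly continuous and bounded below on $\X$, and $X_0(Y)$ is uniformly consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infobound}]
Write $X=X_\psi$ over a reference surface $M$, and put $\varphi_*=\EL(\psi)/I_\psi$. Fix $t_0>0$ and $\varphi\in C^\infty(M)$, and consider $\psi_t=\psi+t\eps\varphi$ for $|t|\leq t_0$. If $\Lambda$ is large in terms of $X$, then all the sets $X_{\psi_t}$ belong to $\mathcal U$ for small $a$. By \eqref{difference}, the Fisher information for $t$ is
\[
\mathcal I(t)=\sigma^{-2}(\eps/a)^2|L_1^{\psi_t}\varphi|^2=a^m|L_1^{\psi_t}\varphi|^2 .
\]
Apply Lemma \ref{average} to $\varphi_*$, along an arbitrary sequence of values of $t$, and apply \eqref{schur} to $\varphi-\varphi_*$. This gives
\[
\limsup_{a\to0}\sup_{|t|\leq t_0}\mathcal I(t)^{1/2}\leq\Sigma_i(X)+C\|\varphi-\varphi_*\|_2 .
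\]
Moreover, $\frac d{dt}W(\psi_t)=\eps\big(\int\EL(\psi)\varphi+o(1)\big)$ uniformly in $t$.

The density $p(t)=t_0^{-1}\cos^2(\pi t/2t_0)$ on $[-t_0,t_0]$ has Fisher information $\pi^2/t_0^2$. The van Trees inequality \cite{gill} states that every estimator satisfies
\[
\int\E_t\big(\check W-W(\psi_t)\big)^2p(t)\,dt\geq\frac{\big(\int\frac d{dt}W(\psi_t)\,p(t)\,dt\big)^2}{\int\mathcal I(t)p(t)\,dt+\pi^2/t_0^2}.
\]
The lower limit in the theorem is therefore at least
\[
\frac{\sigma^2\big(\int\EL(\psi)\varphi\big)^2}{\big(\Sigma_i(X)+C\|\varphi-\varphi_*\|_2\big)^2+\pi^2/t_0^2}.
\]
Let $t_0\to\infty$ and let $\varphi\to\varphi_*$ in $L^2$. By \eqref{identify}, the bound tends to $\sigma^2\Sigma_i(X)^2$.
\end{proof}

\section{Discussion and open questions}
For smooth sets, surface area can be estimated from a noisy grey-scale image with a variance of the same order as that of volume estimation by point counting. The class $\X$ is invariant under rotations about the origin, and bounded translations only change $\Lambda$. So our upper bounds also hold for the mean squared error on a randomly positioned lattice.

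Formula \eqref{willmore} is easy to use. For the standard Gaussian PSF it equals $2\sqrt\pi\,c_\La\sigma^2a^{d+1}\int_{\partial X}s_1^2\,d\Ha^m$. In $\R^3$ the integral is scale invariant, so the optimal absolute error depends on the shape of the object and not on its size. By Willmore's inequality $\int s_1^2\,d\Ha^2\geq16\pi$, balls have the smallest optimal variance.

We have proved no bound on the running time. The preliminary estimate of Lemma \ref{pilot} is defined by a search through $\X$, although any method with the same guarantee could replace it. The number of auxiliary images is also far from optimised. It would be useful to attain \eqref{Sigma} by a practical algorithm that runs in linear time.

Three questions about rates remain. The lower bound $a^k$ was proved only under Condition \ref{narrow}, and a wide PSF may allow a smaller error when the noise is very small. For $i\geq1$ and $k<(d+7)/4$, we have a lower bound but no matching upper bound. Boundaries with $k\leq2$ are not treated.

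Finally, the construction uses the PSF and the noise level, and the splitting into independent images uses Gaussian noise. The optimal variance for photon-counting noise, and the cost of estimating the PSF from the same image, are open.

\end{document}
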